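\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\Bi}{\operatorname{Bi}}

\begin{document}
\title[Optimal Falkner--Skan selection]{Falkner--Skan Selection for Unsteady Prandtl Flows:\\ Optimal Rates and the Edge Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the unsteady Prandtl equations with outer flow $x^m$ for every $m\geq0$. In Crocco variables, each datum bounded below by a positive multiple of the Falkner--Skan shear generates a unique global weak solution, which converges to that shear in the uniform relative norm. No time monotonicity, smallness, smoothness or semi-similarity is assumed, and the impulsive start is allowed. With $\tau=tx^{m-1}$, the optimal rate is $\tau^{-(m+1)/(m-1)}$ for $m>1$, $e^{-2\tau}$ for $m=1$, and $\exp(-(\kappa_m+o(1))\tau^3)$ for $m<1$, with $\kappa_m$ explicit.

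For semi-similar flows with $m\geq1$, we find a necessary and sufficient condition for convergence in the weighted $C^2$ norm. We also compute the exact time at which this norm becomes infinite, when it does. These results strengthen the selection theorem of Gao, Tao, Xin, Yau and Zhao.
\end{abstract}
\maketitle

\section{Introduction}

We consider the unsteady Prandtl system
\begin{equation}\label{prandtl}
\left\{\begin{aligned}
&u_t+uu_x+vu_y-u_{yy}=UU',\qquad u_x+v_y=0,\\
&u|_{y=0}=v|_{y=0}=0,\qquad u|_{y\to\infty}=U(x),\qquad u|_{t=0}=u_0,
\end{aligned}\right.
\end{equation}
for $t>0$, $0<x<L\leq\infty$ and $y>0$, where $U(x)=x^m$ and $m\geq0$. Its self-similar steady state is the Falkner--Skan layer. We ask which flows approach this state, how fast, and in which norms.

For flows increasing in $y$, local well-posedness goes back to Oleinik \cite{OS}. Xin and Zhang \cite{XZ} constructed global weak solutions under a favorable pressure gradient. Xin, Zhang and Zhao \cite{XZZ} proved uniqueness and interior regularity, and Jia, Lei and Yuan \cite{JLY} proved regularity up to the wall for $U\equiv1$. Guo, Wang and Zhang \cite{GWZ} proved stability in time of Blasius-like states, under conditions on the derivatives of the data, with a small exponential rate on bounded sets. For the downstream behavior of steady flows see \cite{Serrin,Iyer}.

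A flow is semi-similar if $u/x^m$ depends only on $\tau=tx^{m-1}$ and $x^{(m-1)/2}y$; see \cite{Sun}. The classical examples are the impulsively started plate and wedge \cite{St1,Smith}. For $m<1$ the reduced equation is forward--backward parabolic. Decay laws of the form $e^{-c\tau^3}$, produced by a sublayer at the wall, are familiar from formal and numerical studies of the plate \cite{Riley,Hall,St2}. We know of no proof of such a law for the nonlinear problem.

The closest work is that of Gao, Tao, Xin, Yau and Zhao \cite{G}. Their Theorem 1.2 treats $m\geq1$ and compatible semi-similar data in a weighted $C^2$ class whose Crocco shear is initially nonincreasing in time. It gives convergence in that class at the rate $e^{-\beta_1\tau}$ or $(1+\tau)^{-\beta_m}$, with an unspecified $\beta_m>0$. They show by an example that the class can be left in finite time without time monotonicity, and they prove stability under small $x$-dependent perturbations \cite[Theorems 1.3 and 1.8]{G}.

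\medskip\noindent\textbf{Main result, informally.}
The Falkner--Skan layer attracts all data, semi-similar or not, that satisfy one pointwise lower bound. This holds for every $m\geq0$, and we find the optimal rate. For semi-similar flows with $m\geq1$, convergence in the weighted $C^2$ norm is decided by the sign of one number computed from the initial vorticity.

\subsection{Global existence and optimal rates}
Put $a=(m+1)/2$. Let $f$ be the Falkner--Skan function \cite[Chapter XIV]{H}:
\[
f'''+aff''+m(1-f'^2)=0,\qquad f(0)=f'(0)=0,\quad f'(\infty)=1,\quad f''>0.
\]
Define $W=W_m$ on $[0,1)$ by $W(f'(r))=f''(r)$. In the Crocco variables $\eta=u/x^m$ and $w=x^{(1-3m)/2}u_y$, system \eqref{prandtl} becomes
\begin{equation}\label{crocco}
\left\{\begin{aligned}
&x^{1-m}w_t+\eta xw_x=\mathcal Q[w]:=w^2w_{\eta\eta}-m(1-\eta^2)w_\eta-(2m-a)\eta w,\\
&(ww_\eta+m)|_{\eta=0}=0,\qquad w|_{\eta=1}=0,\qquad w|_{t=0}=w_0,
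\end{aligned}\right.
\end{equation}
and $W$ is a steady solution. For functions of $(\tau,\eta)$ the left side is $[1+(m-1)\tau\eta]w_\tau$. With $q=1/w$, the equation takes the form
\begin{equation}\label{cons}
x^{1-m}q_t+\eta xq_x+a\eta q+J_\eta=0,\qquad J=w_\eta+m(1-\eta^2)q,\qquad J|_{\eta=0}=0.
\end{equation}

Let $O$ be an open subset of $(0,\infty)\times(0,L)$. We work with functions $w$ on $O\times[0,1)$ such that $\inf w/W>0$, $w/W$ is bounded over compact subsets of $O$, and $w_\eta\in L^2_{\rm loc}(O\times[0,1))$. Such a function is a \emph{supersolution} in $O$ if
\begin{equation}\label{weak}
\iiint\bigl(x^{a-m}q\varphi_t+\eta x^aq\varphi_x+x^{a-1}J\varphi_\eta\bigr)\,dt\,dx\,d\eta\geq0
\end{equation}
for all $0\leq\varphi\in C_c^\infty(O\times[0,1))$. It is a \emph{subsolution} if the reverse inequality holds. A \emph{solution} is a sub- and supersolution in $(0,\infty)\times(0,L)$ such that $q(t)\to1/w_0$ in $L^1_{\rm loc}$ as $t\downarrow0$, outside a null set of times. No entrance datum at $x=0$ is needed in this class. Pointwise estimates are meant for a.e.\ $(t,x)$ and all $\eta\in[0,1)$.

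Let $-\mu=-1.0187\ldots$ be the largest zero of $\Ai'$, and set
\[
\rho(\tau)=\begin{cases}e^{-2\tau},&m=1,\\ [1+(m-1)\tau]^{-\frac{m+1}{m-1}},&m>1,\end{cases}
\qquad
\kappa_m=\frac{\mu^3}{3}(1-m)^2f''(0)^2\quad(m<1).
\]

\begin{theorem}\label{thm1}
Let $m\geq0$ and $E\geq1$. Let $w_0:(0,L)\times(0,1)\to(0,+\infty]$ be measurable, with $w_0\geq W/E$. Then \eqref{crocco} has a unique solution, and
\begin{equation}\label{apriori}
W/E\leq w\leq C(m)(1+\tau^{-1/2})W.
\end{equation}
If $w_0$ is independent of $x$, then $w$ is a function of $(\tau,\eta)$. For $\tau\geq1$ and $\eps>0$,
\begin{equation}\label{upper}
\Bigl|\frac wW-1\Bigr|\leq
\begin{cases}C(m,E)\,\rho(\tau),&m\geq1,\\ C(m,E,\eps)\,e^{-(\kappa_m-\eps)\tau^3},&0\leq m<1.\end{cases}
\end{equation}
These rates are optimal. Whenever $w_0\geq(1+\delta)W$ for some $\delta>0$, there are $c,c_\eps>0$ such that
\begin{equation}\label{lower}
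\begin{aligned}
\liminf_{\eta\to1}\Bigl(\frac wW-1\Bigr)&\geq c\rho(\tau)&&\text{if }m\geq1,\\
\Bigl(\frac wW-1\Bigr)\Big|_{\eta=0}&\geq c_\eps e^{-(\kappa_m+\eps)\tau^3}&&\text{if }0\leq m<1.
\end{aligned}
\end{equation}
\end{theorem}

The datum $w_0\equiv+\infty$ is the impulsive start $u_0=U$. Thus Stewartson's problem ($m=0$) has a unique solution in the above class. Its scaled wall shear exceeds the Blasius value by $\exp(-(\kappa_0+o(1))(t/x)^3)$, where $\kappa_0\approx0.0389$.

\subsection{Weighted derivatives and the edge threshold}
Put $\sigma(\eta)=\sqrt{1-\ln(1-\eta)}$. We write $A\asymp B$ if $A/B$ lies between two positive constants.

\begin{theorem}\label{thm2}
In Theorem \ref{thm1}, let $m\geq1$ and $w_0=w_0(\eta)$. Then $w$ is smooth in $(\tau,\eta)\in(0,\infty)\times[0,1)$. For $\tau\geq1$, with $C=C(m,E)$,
\[
\frac{|w_\eta-W'|}{|W'|}\leq C\rho(\tau),\qquad
[1+(m-1)\tau]\frac{|w_\tau|}{W}+\frac{|w_{\eta\eta}-W''|}{|W''|}\leq C\rho(\tau)\sigma^2.
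\]
\end{theorem}

The next theorem decides when the factor $\sigma^2$ can be removed. Assume
\begin{equation}\label{C2}
w_0\in C^2([0,1)),\qquad w_0\asymp W,\qquad |w_0''|\leq C|W''|.
\end{equation}
Regard the bounded function $K_0=-w_0w_0''$ as a function of the scaled height $z=\int_0^\eta d\eta'/w_0$. Then $K_0=-\partial_z^2\ln w_0$, so $K_0$ measures the log-concavity of the initial vorticity. Its lower mean value over long intervals is
\begin{equation}\label{k0}
k_0=\sup\Bigl\{k\in\mathbb R:\ \inf_{0\leq z_1<z_2}\int_{z_1}^{z_2}(K_0-k)\,dz>-\infty\Bigr\}.
\end{equation}

\begin{theorem}\label{thm3}
Let $m\geq1$, assume \eqref{C2}, and put $\mathcal D(\tau)=\sup_\eta|w_{\eta\eta}-W''|/|W''|$.
\begin{enumerate}
\item[(i)] If $k_0>0$, then for every $\tau_0>0$ there is $C=C(m,w_0,\tau_0)$ such that
\[
\mathcal D(\tau)+[1+(m-1)\tau]\sup_\eta\frac{|w_\tau|}{W}\leq C\rho(\tau),\qquad\tau\geq\tau_0.
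\]
\item[(ii)] If $k_0=0$, then $1\leq\mathcal D(\tau)<\infty$ for all $\tau>0$.
\item[(iii)] If $k_0<0$, define $\tau_*$ by $\rho(\tau_*)=|k_0|/(|k_0|+a)$. Then $\mathcal D(\tau)<\infty$ for $0<\tau<\tau_*$, and $\mathcal D(\tau)=\infty$ for all $\tau\geq\tau_*$.
\end{enumerate}
\end{theorem}

\begin{remark}[The time-monotone case]\label{rem}
The data of \cite[Theorem 1.2]{G} satisfy \eqref{C2} and $\mathcal Q[w_0]\leq0$. They all have $k_0\geq a$. Indeed, $(1-\eta)w_0'+w_0$ has derivative $O(1/\sigma)$, and its limit at $\eta=1$ is zero because $w_0\to0$. Hence $(1-\eta)w_0'/w_0\to-1$ and $\mathcal Q[w_0]/w_0=a-K_0+o(1)$. Therefore $k_0\geq\liminf K_0\geq a$.

By uniqueness, the solutions of that theorem coincide with ours, and it bounds their weighted derivatives for $\tau\leq1$. So its four large-time estimates hold with
\[
\beta_1=2,\qquad\beta_m=\frac{m+1}{m-1}\quad(m>1).
\]
No larger exponent is possible: \eqref{lower} applies to the time-monotone data of \cite[Appendix B]{G}.
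\end{remark}

\begin{remark}
All three cases occur. Given $k\leq1$, choose a continuous $K_0$ with values in $[k,1]$, equal to $k$ on the intervals $[2^j,2^j+j]$ and to $1$ at distance at least one from them. Take $V$ with $V''=K_0$ and $\int_0^\infty e^{-V}=1$, and put $\eta=\int_0^ze^{-V}$, $w_0=e^{-V}$. Then $V'\asymp z$ for large $z$, so \eqref{C2} holds, and $k_0=k$.
\end{remark}

\subsection{Stability and Eulerian variables}
The stability estimate for the shear needs neither smallness nor derivative bounds on the perturbation.

\begin{theorem}\label{thm4}
Let $w^*$ be a solution as in Theorem \ref{thm3}(i), with datum $w_0^*$, such that $w^*w^*_{\eta\eta}$ is bounded for $0<\tau\leq1$. This includes all solutions of \cite[Theorem 1.2]{G}. Let $\delta>0$ be arbitrary. If $w_0(x,\eta)\geq W/E$ and $|w_0-w_0^*|\leq\delta W$, then
\[
|w-w^*|\leq C(m,E,w^*)\,\delta\rho(\tau)W,\qquad\tau\geq1.
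\]
\end{theorem}

The velocity is recovered from $z:=x^{(m-1)/2}y=\int_0^{u/x^m}d\eta/w$. The steady velocity is $\overline u=x^mf'(z)$.

\begin{theorem}\label{thm5}
In Theorem \ref{thm1}, let $R(\tau)$ denote the right side of \eqref{upper}. There are $c,C>0$, depending only on $m$ and $E$, such that for $\tau\geq1$
\[
|u-\overline u|+x^{\frac{1-m}2}|\partial_y(u-\overline u)|\leq CR(\tau)\,x^me^{-cz^2}.
\]
\end{theorem}

For $x$-dependent data, and for $m<1$, we construct weak solutions and do not prove decay of the derivatives of the shear. In particular, the derivative estimates of \cite[Theorem 1.8]{G} are not contained in Theorem \ref{thm4}. Our estimates apply to every classical solution in the uniqueness class.

\medskip\noindent\textit{Proof strategy.}
Uniqueness comes from a weighted $L^1$ estimate for $1/w$, in the spirit of \cite{XZ,XZZ}. We prove it in the variables $(t,x)$, where the problem is a forward evolution for every $m$. The multiples of $W$ as barriers and the logarithmic time used below are taken from \cite{G}. The limiting edge equation in that paper also suggests the exponent $m+1$. To reach this exponent we construct a positive bounded eigenfunction of the linearized operator. For $m<1$ we use Airy barriers in a wall layer of width $1/\tau$.

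For Theorem \ref{thm3}, we show that the far-field vorticity is a rescaled heat flow, up to a very small relative error. The second logarithmic derivative of a heat flow is expressed by the variance of a tilted measure. This identity and its use for perturbations of log-concave densities are known; see \cite{N,BP}.

Section 2 proves Theorem \ref{thm1}. Section 3 proves Theorems \ref{thm2} and \ref{thm3}, and Section 4 proves Theorems \ref{thm4} and \ref{thm5}. Appendix A treats the steady profile.

\section{Crocco flows with general data}

We use $r$, defined by $\eta=f'(r)$, as a second normal coordinate, so that $\partial_r=W\partial_\eta$. Primes on $W$ and $\phi$ mean $d/d\eta$. Set
\[
p=\frac{1-\eta^2}{W},\qquad g=-WW'',\qquad
\mathcal L\phi=(W^2\phi')'-m(1-\eta^2)\phi'-2g\phi.
\]
The next two lemmas are proved in Appendix A.

\begin{lemma}\label{profile}
For $m\geq0$ we have $\sigma\asymp1+r$, $W\asymp(1-\eta)\sigma$, $p\asymp1/\sigma$, and
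\[
W'=-af-mp=-ar+O(1),\qquad 0\leq g=a+O(\sigma^{-2}).
\]
Also $|\partial_r^kp|+|\partial_r^kW'|\leq C_k\sigma^{k+1}$ and $|\partial_r^kg|\leq C_k\sigma^{k+2}$. If $m\geq1$, then $g_0:=\inf g>0$ and $|W'|\asymp\sigma$.
\end{lemma}

\begin{lemma}\label{eigen}
For $m\geq1$ there is $\phi\in C^\infty([0,1))$ such that
\[
\mathcal L\phi=-2a\phi,\qquad\phi\asymp1,\qquad|(W^2\phi')'|\leq C,\qquad(W^2\phi'-2m\phi)|_{\eta=0}<0.
\]
\end{lemma}

We write $h=w/W$. For $h=h(\tau,\eta)$, problem \eqref{crocco} reads
\begin{equation}\label{heq}
\begin{gathered}
{}[1+(m-1)\tau\eta]h_\tau=\mathcal N[h]:=h^2(W^2h_\eta)_\eta-m(1-\eta^2)h_\eta-gh(h^2-1),\\
\mathcal B[h]:=\bigl(W^2hh_\eta-m(h^2-1)\bigr)|_{\eta=0}=0.
\end{gathered}
\end{equation}
We call $H(\tau,\eta)$ an upper or lower \emph{barrier} if $WH$ is a supersolution or a subsolution. Integration by parts in \eqref{weak} shows that a $C^1$, piecewise smooth $H$ is an upper barrier if $[1+(m-1)\tau\eta]H_\tau\geq\mathcal N[H]$ and $\mathcal B[H]\leq0$. The reverse inequalities give a lower barrier, and in that case $H_\eta$ may also jump upward across a curve $\eta=\eta_*(\tau)$. Since $g\geq0$, constants $H\geq1$ are upper barriers and constants $0<H\leq1$ are lower barriers.

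\subsection{Comparison and global well-posedness}

\begin{proposition}\label{comp}
Let $w_1$ be a subsolution and $w_2$ a supersolution in $\{\tau>\tau_0\}$. Suppose that either
\begin{enumerate}
\item[(a)] $\tau_0=0$ and $(1/w_2-1/w_1)_+\to0$ in $L^1_{\rm loc}$ as $t\downarrow0$, or
\item[(b)] $w_1\leq w_2$ in some band $\{\tau_0<\tau<\tau_1\}$.
\end{enumerate}
Then $w_1\leq w_2$ in $\{\tau>\tau_0\}$. For $m\geq1$, this region may be replaced throughout by $\{\tau_0<\tau<\tau_2\}$.
\end{proposition}

\begin{proof}
Let $dX=x^{-m}dx$, $d=x^a(q_2-q_1)$ and $F=x^{a+m-1}(J_2-J_1)$. By \eqref{weak},
\[
\iiint\bigl[d\,(\varphi_t+\eta\varphi_X)+F\varphi_\eta\bigr]\,dt\,dX\,d\eta\geq0\qquad(\varphi\geq0).
\]
Take a smooth $\beta$ with $\beta=0$ on $(-\infty,0]$, $\beta'=1$ on $[\delta,\infty)$, and $0\leq\beta''\leq2/\delta$. Mollification in $(t,X)$ commutes with $\partial_t+\eta\partial_X$. We mollify, test with $\varphi$ times $\beta'$ of the mollified $d$, and remove the mollification. Since $d_\eta,F\in L^2_{\rm loc}$, this gives
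\[
\iiint\bigl[\beta(d)(\varphi_t+\eta\varphi_X)+\beta'(d)F\varphi_\eta\bigr]\geq-\iiint\beta''(d)d_\eta F\varphi.
\]
On the support of $\varphi$ we have $F=-x^{m-1}w_2^2d_\eta+O(|d|(1+|\partial_\eta q_1|))$. Hence $-d_\eta F\geq-Cd^2(1+|\partial_\eta q_1|^2)$, and the right side above is at least $-C\delta$.

Let $\delta\to0$, and then take $\varphi=\chi(t,x)(1-\eps-\eta)_+$ with $\chi\geq0$. We have
\[
\mathbf 1_{d>0}(J_2-J_1)=-\partial_\eta(w_1-w_2)_++m(1-\eta^2)(q_2-q_1)_+.
\]
Therefore $\int\mathbf 1_{d>0}(J_2-J_1)\varphi_\eta\,d\eta\leq\chi w_1|_{\eta=1-\eps}$, which tends to zero uniformly as $\eps\to0$. We obtain, in distributions,
\begin{equation}\label{MN}
(x^{a-m}M_0)_t+(x^aM_1)_x\leq0,\qquad M_j=\int_0^1\eta^j(1-\eta)(q_2-q_1)_+\,d\eta.
\end{equation}
Both $M_j$ are bounded, because $(1-\eta)/W$ is bounded. In case (b), extend them by zero to $\tau\leq\tau_0$; this preserves \eqref{MN}.

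Let $\chi\in C_c^\infty(0,L)$ vanish for $x\leq\eps$, rise to $1$ on $[\eps,2\eps]$, and be nonincreasing afterwards. Then \eqref{MN} gives $\int x^{a-m}M_0(t,x)\chi\,dx\leq Ct\eps^a$. Hence $M_0=0$. For the last assertion, multiply $M_0$ and $M_1$ by a nonincreasing cutoff $\vartheta(\tau)$. The additional term in \eqref{MN} is $\vartheta'x^{a-1}(M_0+(m-1)\tau M_1)\leq0$.
\end{proof}

\begin{proposition}\label{exist}
Under the hypotheses of Theorem \ref{thm1} there is a unique solution. It satisfies \eqref{apriori}, and it depends only on $(\tau,\eta)$ if $w_0=w_0(\eta)$.
\end{proposition}

\begin{proof}
Uniqueness follows from Proposition \ref{comp}. By extending the datum we may take $L=\infty$.

\smallskip\noindent\textbf{Step 1. A universal bound.}
Let $\widehat W$ be the profile $W_m$ for $m=1$; then $\widehat W\asymp W$. Put $A=A_0(1+1/\tau)^{1/2}$. Lemma \ref{profile} gives $\mathcal Q[A\widehat W]\leq(C-cA^2)A\widehat W$, while
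\[
[1+(m-1)\tau\eta]\frac{A'}A\geq-\frac{1+m}{2\tau},\qquad (A^2\widehat W\widehat W'+m)|_{\eta=0}=m-A^2.
\]
So $A\widehat W$ is a supersolution for large $A_0=A_0(m)$. Since $W/E$ is a subsolution, every solution satisfies \eqref{apriori}.

\smallskip\noindent\textbf{Step 2. Data with $w_0\leq E'W$, $E'\geq1$.}
Let $\xi=\ln x$. On $(-n,n)\times(0,1-1/n)$ consider
\[
e^{(1-m)\xi}q_t+\eta q_\xi+a\eta q+J_\eta=n^{-1}q_{\xi\xi},\qquad q|_{t=0}=q_0:=1/w_0,
\]
with $J=0$ at $\eta=0$ and $q=1/W$ on the other sides. In terms of $\theta=Wq$,
\[
J=-W\theta^{-2}\theta_\eta+W'\theta^{-1}+mp\theta.
\]
In $J$ and in $a\eta q$, replace each undifferentiated $\theta$ by its truncation to $[1/E',E]$. The resulting uniformly parabolic problem has a weak solution, by linear theory, the Aubin--Lions lemma and Schauder's fixed point theorem.

Test it with $\varphi=(\theta-E)_+$. The terms that contain no derivative of $\theta$ contribute
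\[
\int\bigl[a\eta EW^{-1}\varphi-(W'/E+mpE)\varphi_\eta\bigr]\geq0,
\]
because $W/E$ is a subsolution. Hence $\theta\leq E$. In the same way $\theta\geq1/E'$, so the truncation is inactive.

Next test with $q\chi^2$, where $\chi\in C_c^\infty(\mathbb R\times[0,1))$ and $n$ is large. Using $q_\eta=q\,\partial_\eta\ln q$, $q\leq E/W$ and Young's inequality, we get
\begin{equation}\label{energy}
\int e^{(1-m)\xi}\bigl(q(t)^2-q_0^2\bigr)\chi^2+\int_0^t\!\!\int\bigl(|\partial_\eta\ln q|^2+n^{-1}q_\xi^2\bigr)\chi^2\leq C(m,E,\chi)\,t.
\end{equation}

Compactness follows by velocity averaging (compare \cite{Bo}), and we give the short argument. Let $F_n$ be the $n$th solution $q$ times a fixed interior cutoff. By \eqref{energy}, $F_n$ is bounded in $L^2_{t,X}H^1_\eta$ and
\[
(\partial_t+\eta\partial_X)F_n=G_n+\partial_XH_n,
\]
with $G_n$ bounded in $L^2_{t,X}H^{-1}_\eta$ and $H_n\to0$ in $L^2$. Take the Fourier transform in $(t,X)$, with frequency $k=(k_1,k_2)$, and put $\ell=(k_1+k_2\eta)/|k|$. Split $1=\delta^2/(\ell^2+\delta^2)+\ell^2/(\ell^2+\delta^2)$. The first term has integral $O(\delta)$ over $0<\eta<1$. For the second we use the equation. Thus, with norms in $\eta$,
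\[
\|\widehat F_n\|_{L^2}^2\leq C\delta\|\widehat F_n\|_{H^1}^2+C_\delta\|\widehat F_n\|_{H^1}\bigl(|k|^{-1}\|\widehat G_n\|_{H^{-1}}+\|\widehat H_n\|_{L^2}\bigr).
\]
The high frequencies are therefore uniformly small, and $(F_n)$ is precompact in $L^2$.

A subsequence of the solutions converges a.e., with $q_\eta$ converging weakly in $L^2_{\rm loc}$ up to the wall. The limit satisfies \eqref{weak} with equality, and \eqref{energy} without the $q_\xi$ term. For interior test functions $\chi$ it also satisfies
\begin{equation}\label{trace}
\Bigl|\int(q(t)-q_0)\chi\Bigr|\leq C(m,E,\chi)\int_0^t\sup_{\operatorname{supp}\chi}(1+w)\,dt'.
\end{equation}
So $q(t)\to q_0$ weakly, and \eqref{energy} makes this convergence strong in $L^2_{\rm loc}$.

\smallskip\noindent\textbf{Step 3. General data.}
The solutions with data $\min(w_0,jW)$ increase with $j$ and obey \eqref{apriori}. They satisfy \eqref{energy} uniformly, and the right side of \eqref{trace} is uniformly $O(\sqrt t)$ for $t\leq1$. Their limit is therefore a solution.

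Finally, the maps $(t,x)\mapsto(\lambda^{1-m}t,\lambda x)$ preserve the problem when $w_0=w_0(\eta)$. By uniqueness, $w$ is then a function of $(\tau,\eta)$.
\end{proof}

\subsection{Large-time behavior for $m\geq1$}
Set
\[
s=\int_0^\tau\frac{d\tau'}{1+(m-1)\tau'},\qquad\alpha=\eta+(1-\eta)e^{-(m-1)s}\in(0,1].
\]
Then $\rho=e^{-2as}$, and the equation in \eqref{heq} is $\alpha h_s=\mathcal N[h]$.

\begin{proposition}\label{large}
Estimates \eqref{upper} and \eqref{lower} hold for $m\geq1$.
\end{proposition}

\begin{proof}
Let $H(s)>0$ solve $H'=-g_0H(H^2-1)$. Since $\alpha\leq1$ and $g\geq g_0$, it is an upper barrier if $H>1$ and a lower barrier if $H<1$. By \eqref{apriori} and Proposition \ref{comp}(b), $h\to1$ uniformly as $s\to\infty$, at a speed depending only on $m$ and $E$.

For small $A>0$, Lemma \ref{eigen} gives
\begin{equation}\label{lin}
\begin{aligned}
\mathcal N[1\pm A\phi]&=\pm A\bigl(-2a\phi+O(A)\bigr),\\
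\mathcal B[1\pm A\phi]&=\pm A\bigl((W^2\phi'-2m\phi)|_{\eta=0}+O(A)\bigr).
\end{aligned}
\end{equation}
Let $A'=-2aA+C_1A^2$ for $s\geq s_1$, with $C_1$ large and $A(s_1)$ a small fixed number. Then $A'<0$, so $\alpha A'\geq A'$. Hence $1+A\phi$ is an upper barrier and $1-A\phi$ is a lower barrier. For large $s_1$ they enclose $h$ in a band after $s_1$, and thus for all $s>s_1$. Since $A\leq Ce^{-2as}$, this and \eqref{apriori} prove \eqref{upper}.

For \eqref{lower}, choose $R_0\geq1$ with $f'(R_0)\geq1/2$, and set
\[
H=1+A(s)\Bigl(1-\frac{R(s)}r\Bigr)_+,\qquad R=R_0e^{Ms},\qquad A(0)=\min(\delta,1),
\]
with $A$ positive and decreasing. Note that $(W^2H_\eta)_\eta=H_{rr}+W'H_r$. For $r>R$, Lemma \ref{profile} gives
\begin{align*}
\mathcal N[H]&\geq-CAR/r-g(1+A)(2+A)A(1-R/r),\\
\alpha H_s&=-\alpha MAR/r+\alpha A'(1-R/r).
\end{align*}
Here $\alpha\geq1/2$ and $g/\alpha\leq a+CR^{-2}$. Take $M=2C$ and $A'=-(a+CR^{-2})(1+A)(2+A)A$. Then $H$ is a lower barrier, since $H_\eta$ jumps upward at $r=R$. It lies below $h$ initially. As $A$ and $R^{-2}$ are integrable in $s$, we have $A\geq ce^{-2as}$. Let $r\to\infty$ in $h\geq H$.
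\end{proof}

\subsection{Large-time behavior for $0\leq m<1$}
Put $b=1-m$, $D=W(0)^2$ and $\zeta=b\tau\eta$. The equation is $(1-\zeta)h_\tau=\mathcal N[h]$. For $\lambda>0$ we use barriers
\begin{equation}\label{ansatz}
H=1+A(\tau)\Phi(\zeta),\qquad A'=-\lambda Db^2\tau^2A.
\end{equation}
Thus $A$ is a multiple of $\exp(-\lambda Db^2\tau^3/3)$, and $\lambda=\mu^3$ corresponds to $\kappa_m$. On a fixed interval $0\leq\zeta\leq\zeta_1$ we have $W^2=D+O(1/\tau)$. Substitution gives
\begin{equation}\label{layer}
\begin{aligned}
\mathcal N[H]-(1-\zeta)H_\tau&=ADb^2\tau^2\bigl[H^2\Phi''+\lambda(1-\zeta)\Phi+O(1/\tau)\bigr],\\
\mathcal B[H]&=ADb\tau\bigl[H\Phi'(0)+O(1/\tau)\bigr].
\end{aligned}
\end{equation}
The error terms are uniform as long as $H$ is bounded.

\begin{proposition}\label{small}
Estimates \eqref{upper} and \eqref{lower} hold for $0\leq m<1$.
\end{proposition}

\begin{proof}
\noindent\textbf{Step 1. A criterion for barriers.}
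Let $\Phi>0$ be $C^1$, piecewise smooth, and constant on $[\zeta_1,\infty)$ for some $\zeta_1>1$. Suppose that, for some $0<h_-<1<h_+$,
\begin{equation}\label{crit}
\Phi'(0)<0,\qquad k^2\Phi''+\lambda(1-\zeta)\Phi\leq-c<0\quad(0\leq\zeta<\zeta_1,\ h_-\leq k\leq h_+).
\end{equation}
For $\zeta>\zeta_1$,
\[
\mathcal N[H]-(1-\zeta)H_\tau=-A\Phi\bigl[gH(H+1)+\lambda Db^2\tau^2(\zeta-1)\bigr].
\]
Together with \eqref{layer}, this shows that for large $\tau$ the function $H$ is an upper barrier if $A>0$ and a lower barrier if $A<0$, provided that $h_-\leq H\leq h_+$.

\smallskip\noindent\textbf{Step 2. Convergence.}
For $\tau\geq1$ we have $1/E\leq h\leq C_0$. Put $h_-=1/(4E)$, $h_+=1+2C_0$, $\nu=h_-^2/(8h_+^2)$ and $\zeta_1=2+3/\nu$. Define $\Psi\in C^1$ by
\[
\Psi''=-1\ \text{ on }(0,2),\qquad\Psi''=\nu\ \text{ on }(2,\zeta_1),\qquad\Psi=0\ \text{ on }[\zeta_1,\infty).
\]
Then $\Psi\geq0$ and $\Psi'(0)=-1$. Choose $\eps_1>0$ so that $\Phi=1+\eps_1\Psi\leq1+h_-$, and let $\lambda=\eps_1h_-^2/4$. The expression in \eqref{crit} is at most $-\eps_1h_-^2+2\lambda<0$ on $(0,2)$, and at most $\eps_1h_+^2\nu-\lambda<0$ on $(2,\zeta_1)$.

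For large $\tau_0$ take $A(\tau_0)=C_0$ and $A(\tau_0)=-1+1/(2E)$. Both barriers have values in $[h_-,h_+]$, and they enclose $h$ in a band after $\tau_0$. By Proposition \ref{comp}(b), $h\to1$ uniformly.

\smallskip\noindent\textbf{Step 3. The upper bound.}
Let $0<\lambda<\mu^3$, and choose $1<\zeta_0<\mu\lambda^{-1/3}$. Set
\[
\Phi=(\Ai+\eps_1\Bi)\bigl(\lambda^{1/3}(\zeta-\zeta_0)\bigr).
\]
On $(-\mu,\infty)$ we have $\Ai>0$ and $\Ai'<0$. So for small $\eps_1>0$, $\Phi>0$ on $[0,\infty)$ and $\Phi'<0$ on $[0,\zeta_0]$. Since $\Phi\to\infty$, it has a first critical point $\zeta_1>\zeta_0$. Replace $\Phi$ by the constant $\Phi(\zeta_1)$ beyond that point. On $[0,\zeta_1)$,
\[
\Phi''+\lambda(1-\zeta)\Phi=-\lambda(\zeta_0-1)\Phi.
\]
Thus \eqref{crit} holds for $h_\pm$ close to $1$. By Step 2 we can start the two barriers at a large time, with a small amplitude. This gives $|h-1|\leq C\exp(-\lambda Db^2\tau^3/3)$, which is \eqref{upper}.

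\smallskip\noindent\textbf{Step 4. The lower bound.}
Let $\lambda>\mu^3$, and choose $\zeta_0<1$ with $\lambda^{1/3}\zeta_0$ slightly larger than $\mu$. Then $\Phi_0=\Ai(\lambda^{1/3}(\zeta-\zeta_0))$ is positive on $[0,\infty)$. It first increases, with $\Phi_0'(0)>0$, and then decreases to zero. For small $\eps_1>0$, the function $\Phi=(\Phi_0-\eps_1)_+$ has support $[0,\zeta_1]$, and on $[0,\zeta_1)$
\[
\Phi''+\lambda(1-\zeta)\Phi=\lambda(1-\zeta_0)\Phi_0+\eps_1\lambda(\zeta-1)\geq c>0.
\]
By \eqref{layer}, $H$ is a lower barrier for $\tau\geq\tau_0$ if $\tau_0$ is large and $A(\tau_0)>0$ is small. We may assume $H\leq1+\delta$. Moreover,
\[
H_\tau=A\bigl(-\lambda Db^2\tau^2\Phi+\zeta\Phi'/\tau\bigr)\leq0
\]
for large $\tau_0$, because $\Phi\geq\Phi(0)>0$ wherever $\Phi'>0$.

The shifted function $\widetilde H(\tau,\eta)=H(\tau+\tau_0,\eta)$ therefore satisfies
\[
(1-b\tau\eta)\widetilde H_\tau\leq\bigl(1-b(\tau+\tau_0)\eta\bigr)\widetilde H_\tau\leq\mathcal N[\widetilde H].
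\]
It is a lower barrier for all $\tau>0$, and Proposition \ref{comp}(a) gives $h\geq\widetilde H$. At the wall, $h-1\geq c\exp(-\lambda Db^2(\tau+\tau_0)^3/3)$. Since $\lambda>\mu^3$ was arbitrary, \eqref{lower} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Combine Propositions \ref{exist}, \ref{large} and \ref{small}.
\end{proof}

\section{Weighted derivatives of semi-similar flows}

In this section $m\geq1$ and $w_0=w_0(\eta)$. We fix $s_0>0$, on which the constants may depend.

\subsection{Estimates for all data}

\begin{proposition}\label{der}
The function $h$ is smooth on $(0,\infty)\times[0,1)$. For $s\geq s_0$,
\begin{equation}\label{der1}
\begin{gathered}
|h_r|\leq C\rho\sigma,\qquad|h_s|\leq C\rho\sigma^2,\\
|\partial_r^kh|\leq C\rho\sigma^k\qquad(k=2,3,\ \eta\geq\tfrac12).
\end{gathered}
\end{equation}
If $w_0/W$ is bounded, then also $|h_r|^2+|h_s|\leq C(\sigma^2+s^{-1})$ for all $s>0$.
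\end{proposition}

\begin{proof}
\noindent\textbf{Step 1. Local estimates.}
The equation $\alpha q_s+a\eta q+J_\eta=0$ is locally uniformly parabolic and in divergence form, with a conormal condition at the wall. Its bounded weak solutions are smooth \cite{LSU,L}. The function $\widetilde h=h-1$ satisfies
\begin{equation}\label{rform}
\begin{gathered}
\alpha\widetilde h_s=h^2\widetilde h_{rr}+(h^2W'-mp)\widetilde h_r-gh(h+1)\widetilde h,\\
\bigl(Wh\widetilde h_r-m(h+1)\widetilde h\bigr)|_{r=0}=0.
\end{gathered}
\end{equation}
Around a given point, rescale $r$ by $d=c\min(\alpha/\sigma,\sqrt s)$ and $s$ by $\alpha d^2$. On the resulting backward unit cylinder, $\alpha$ divided by its central value is comparable to $1$ and has bounded derivatives. By Lemma \ref{profile}, $dW'$, $dp$ and $d^2g$ are bounded there with all their derivatives.

Also $h\asymp1$. This holds for $s\geq s_0/2$, and for all $s$ if $w_0/W$ is bounded. The Krylov--Safonov and Schauder estimates, including their oblique boundary versions \cite{L}, bound the rescaled derivatives of $h$. Applying the Schauder estimates again to the linear problem \eqref{rform} bounds them by $C\sup|\widetilde h|$. This proves the last assertion, and for $s\geq s_0$ it gives
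\begin{equation}\label{crude}
|\partial_r^k\widetilde h|\leq C\rho(\sigma/\alpha)^k\quad(k\leq3),\qquad\alpha|h_s|\leq C\rho(\sigma/\alpha)^2.
\end{equation}
Thus \eqref{der1} holds, except when $m>1$, $\eta<1/2$ and $s$ is large.

\smallskip\noindent\textbf{Step 2. The equation for $h_s$.}
Differentiate \eqref{heq} in $s$ and use the equation to eliminate $(W^2h_\eta)_\eta$. Then $P=h_s$ satisfies
\begin{equation}\label{Peq}
\begin{gathered}
\mathcal MP:=\alpha P_s-h^2(W^2P_\eta)_\eta+m(1-\eta^2)P_\eta+\Bigl(2g-\frac{2\alpha h_s}h-\mathcal E\Bigr)P=0,\\
\bigl(W^2P_\eta-m(1+h^{-2})P\bigr)|_{\eta=0}=0,
\end{gathered}
\end{equation}
where $\mathcal E=2mph_r/h-g(h^2-1)-\alpha_s$. The optimal rate gives $\rho/\alpha\leq e^{-2s}$. So \eqref{crude} yields $|\mathcal E|\leq Ce^{-\nu s}$ for some $\nu=\nu(m)\in(0,1/8]$. If $A(s)>0$ is decreasing, Lemma \ref{eigen} gives
\begin{equation}\label{Mphi}
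\mathcal M(A\phi)\geq\phi\Bigl[A'+\Bigl(2a-\frac{2\alpha|h_s|}h-Ce^{-\nu s}\Bigr)A\Bigr].
\end{equation}
For large $s$, the boundary expression in \eqref{Peq} is strictly negative on $\phi$.

\smallskip\noindent\textbf{Step 3. The wall region for $m>1$.}
On $0\leq\eta\leq1/2$ put $\widetilde\phi=\phi+M\rho\ln\alpha$. The correction and its first derivatives in $s$ and $\eta$ are $O(Me^{-\nu s})$. For large $s$, its second $\eta$-derivative is at most $-M\rho/(4\alpha^2)$. Hence, for $s\geq s_1(M)$, we have $\phi/2\leq\widetilde\phi\leq\phi$, and the strict boundary inequality persists. By \eqref{crude},
\[
\mathcal M(A\widetilde\phi)\geq\widetilde\phi\bigl[A'+(2a-C_Me^{-\nu s})A\bigr]+(cM-C)A\rho\alpha^{-2},
\]
with $c,C$ independent of $M$.

Fix $M\geq C/c$. Take $A'=(-2a+C_Me^{-\nu s})A$, with $s_1$ so large that $A'<0$. If $A(s_1)$ is large, then $A\widetilde\phi\geq|P|$ on $s=s_1$ and on $\eta=1/2$, by \eqref{crude}. The maximum principle gives $|h_s|\leq C\rho$ for $\eta\leq1/2$.

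Now \eqref{heq} reads $(W^2h_\eta)_\eta=O(|h_\eta|+\rho)$ there, with $h_\eta|_{\eta=0}=O(\rho)$. Gronwall's inequality in $\eta$ gives $|h_\eta|\leq C\rho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
We have $w_\eta-W'=W'(h-1)+h_r$ and $[1+(m-1)\tau]w_\tau=Wh_s$. Also $Ww_{\eta\eta}=-gh+(W^2h_\eta)_\eta$. By \eqref{heq} and \eqref{der1},
\begin{equation}\label{K}
\begin{gathered}
W(w_{\eta\eta}-W'')=\frac{\alpha h_s}{h^2}+O(\rho),\\
K:=-ww_{\eta\eta}=g-\frac{\alpha h_s}h+O(\rho).
\end{gathered}
\end{equation}
Since $|W'|\asymp\sigma$ and $W|W''|\asymp1$, the theorem follows from \eqref{der1}.
\end{proof}

\subsection{The far field}
From now on assume \eqref{C2}; constants may depend on $w_0$. Then $h\asymp1$ for all $s\geq0$, and $h$ is continuous up to $s=0$ by \eqref{energy} and the H\"older estimates of \cite{LSU}. The height $z=\int_0^\eta q\,d\eta'$ satisfies $z\asymp r$. Let $\omega(s,z)$ denote $w$ as a function of $(s,z)$. Then
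\[
\partial_z=w\partial_\eta=h\partial_r,\qquad K=-\partial_z^2\ln\omega.
\]
The function $V=-\ln\omega(0,\cdot)$ satisfies $V''=K_0$ and $cz^2-C\leq V\leq C(1+z^2)$. Put
\[
T=\frac{e^{2as}-1}{2a},\qquad V_T=V+\frac{z^2}{4T},\qquad\Lambda_T(\lambda)=\ln\int_0^\infty e^{\lambda z-V_T(z)}\,dz.
\]
The derivatives $\Lambda_T'$, $\Lambda_T''$, $\Lambda_T'''$ are the mean, variance and third central moment of the probability density $e^{\lambda z-V_T-\Lambda_T}$ on $(0,\infty)$. For $s\geq s_0$ and $\lambda\geq1$, the bounds on $V$ give
\begin{equation}\label{Lam}
\Lambda_T(\lambda)\geq c_0\lambda^2-C,\qquad|\Lambda_T'''(\lambda)|\leq C\lambda^3.
\end{equation}
Indeed, for the first bound integrate over a unit interval near a small multiple of $\lambda$. For the second, the density is at most $Ce^{-cz^2}$ when $z\geq C\lambda$.

\begin{proposition}\label{far}
There is a bounded function $z_0(s)$ such that, with $\lambda=e^{as}(z-z_0(s))/(2T)$,
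\begin{equation}\label{Kfar}
\Bigl|K-e^{2as}\Bigl(\frac1{2T}-\frac{\Lambda_T''(\lambda)}{4T^2}\Bigr)\Bigr|\leq Ce^{-c\lambda^2}
\qquad\text{if }s\geq s_0,\ \lambda\geq C(1+s).
\end{equation}
\end{proposition}

\begin{proof}
\noindent\textbf{Step 1. Reduction to the heat equation.}
Write $\alpha=1-\gamma(1-\eta)$, where $\gamma=1-e^{-(m-1)s}\leq C\min(s,1)$. Put
\[
B(s,\eta)=\int_0^\eta(1-\eta')(aq+\gamma q_s)\,d\eta',\qquad B_1(s)=B(s,1).
\]
By Proposition \ref{der}, $\gamma|q_s|\leq C\sigma^2/W$ for all $s>0$. Hence $|B_1|\leq C$ and $|B-B_1|+|B_z|\leq Ce^{-cz^2}$.

Integrating \eqref{cons} from the wall gives $z_s=B-az-J$ at fixed $\eta$. At fixed $z$ this says
\[
\eta_s=\eta_{zz}+(az-B)\eta_z+m(1-\eta^2).
\]
Since $\omega=\eta_z$, differentiation gives
\[
\omega_s=\omega_{zz}+(az-B_1)\omega_z+(a-2m+\mathcal E_1)\omega,
\]
where $\mathcal E_1=(B_1-B)w_\eta+2m(1-\eta)-B_z$. Thus $|\mathcal E_1|\leq C(1+s^{-1/2})e^{-cz^2}$.

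Let $z_0=\int_0^se^{a(s'-s)}B_1(s')\,ds'$, $Z=e^{as}(z-z_0)$ and $\Omega(T,Z)=e^{(2m-a)s}\omega$. Then $\lambda=Z/(2T)$ and
\[
\Omega_T=\Omega_{ZZ}+e^{-2as}\mathcal E_1\Omega.
\]
The heat flow with datum $e^{-V}\mathbf 1_{Z>0}$ is
\[
\Omega^0=(4\pi T)^{-1/2}\exp\bigl(-Z^2/(4T)+\Lambda_T(Z/(2T))\bigr).
\]

\smallskip\noindent\textbf{Step 2. The relative error.}
Fix a point $(T_*,Z_*)$ with $s_*\geq s_0$, and let $\lambda=Z_*/(2T_*)\geq C(1+s_*)$. Fix $0<\eps<\min(c_0/2,T(s_0))$, and consider the region
\[
\{0<T\leq T_*,\ Z>\lambda(\eps+T)\}.
\]
It contains the chosen point. In this region
\[
z\geq\frac{\lambda(\eps+T)}{\sqrt{1+2aT}}-C\geq c\lambda.
\]
Put $I(s)=C(s+\sqrt s)e^{-c\lambda^2}$, with constants such that $I'\geq|\mathcal E_1|$ in the region. Then $e^{-I}\Omega$ is a subsolution and $e^I\Omega$ a supersolution of the heat equation there.

Both $\Omega$ and $\Omega^0$ are positive and bounded by $M=Ce^{2ms_*}$, and they agree at $T=0$. The function $\Gamma=\exp(-\lambda(Z-\lambda\eps-\lambda T))$ solves the heat equation and equals $1$ on the lateral boundary. The maximum principle gives
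\[
e^{-I}\Omega\leq\Omega^0+M\Gamma,\qquad e^I\Omega\geq\Omega^0-M\Gamma.
\]
At $(T_*,Z_*)$ we have $\Gamma/\Omega^0=\sqrt{4\pi T_*}\exp(\eps\lambda^2-\Lambda_{T_*}(\lambda))$. By \eqref{Lam} and $\lambda\geq C(1+s_*)$, the function $F=\ln(\Omega/\Omega^0)$ therefore satisfies $|F|\leq Ce^{-c\lambda^2}$ at that point.

\smallskip\noindent\textbf{Step 3. Two derivatives.}
For $s\geq s_0$ we have $T\asymp e^{2as}$. So $\lambda$ increases by at most $C$ on $[z,z+1]$, and there $\eta\geq1/2$ and $\sigma\leq Ce^{as}\lambda$. Since $\partial_z\ln\omega=hW'+h_r$, estimates \eqref{der1} and \eqref{Lam} give $|F_{zzz}|\leq Ce^{3as}\lambda^3$. On this interval,
\[
\|F_{zz}\|_\infty\leq C\bigl(\|F\|_\infty+\|F\|_\infty^{1/3}\|F_{zzz}\|_\infty^{2/3}\bigr)\leq Ce^{-c\lambda^2}.
\]
This is \eqref{Kfar}.
\end{proof}

\begin{lemma}\label{var}
Put $k_T=k_0+1/(2T)$.
\begin{enumerate}
\item[(a)] If $k_T\geq k>0$, then $\sup_\lambda\Lambda_T''\leq C(k,w_0)$.
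\item[(b)] If $\Lambda_T''(\lambda)\leq M$ for all large $\lambda$, then $k_T\geq1/M$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Extend $V$ to a $C^1$ function on $\mathbb R$ with $V''=\sup K_0$ for $z<0$. By \eqref{k0}, there is $\ell=\ell(k,w_0)$ such that the mean of $V''$ over every interval of length $\ell$ is at least $k_0-k/2$. Let $\widetilde V(z)$ be the mean of $V$ over $[z-\ell/2,z+\ell/2]$. Then $|V-\widetilde V|\leq C\ell^2$ and $(\widetilde V+z^2/(4T))''\geq k/2$.

By the Brascamp--Lieb inequality \cite{BL}, a probability density $e^{-G}$ on an interval with $G''\geq k/2$ has variance at most $2/k$. Replacing $\widetilde V$ by $V$ changes the normalized density, and hence the variance, by a factor of at most $e^{2C\ell^2}$.

(b) Let $z_\lambda=\Lambda_T'(\lambda)$ be the mean. It increases continuously to $\infty$, by convexity and \eqref{Lam}. The expectation of $V_T'-\lambda$ is the boundary term $e^{-V(0)-\Lambda_T(\lambda)}$, which is bounded for $\lambda\geq1$. Since $V_T'$ is Lipschitz and the variance is bounded, $V_T'(z_\lambda)=\lambda+O(1)$. For large $\lambda_1<\lambda_2$ it follows that
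\[
\int_{z_{\lambda_1}}^{z_{\lambda_2}}\Bigl(K_0+\frac1{2T}\Bigr)dz\geq\lambda_2-\lambda_1-C\geq\frac{z_{\lambda_2}-z_{\lambda_1}}M-C.
\]
By \eqref{k0}, $k_T\geq1/M$.
\end{proof}

\subsection{Proof of Theorem \ref{thm3}}

\begin{proof}
Fix $s>0$. Since $w_{\eta\eta}/W''=K/(gh)$, the quantity $\mathcal D$ is finite exactly when $K$ is bounded. By Proposition \ref{far} and Lemma \ref{var}, this happens exactly when $k_0+1/(2T)>0$. As $2T=(\rho^{-1}-1)/a$, this proves (iii) and the finiteness in (ii).

If $k_0=0$, Lemma \ref{var}(b) gives $\limsup_{\lambda\to\infty}\Lambda_T''\geq2T$. Then $\liminf_{z\to\infty}K\leq0$ by \eqref{Kfar}, so $\mathcal D\geq1$. This proves (ii).

Let $k_0>0$. By \eqref{K}, it suffices to prove $|h_s|\leq C\rho$ for $s\geq s_0$. Lemma \ref{var}(a) bounds $\Lambda_T''$ uniformly in $T$. Hence \eqref{Kfar} and \eqref{K} give
\[
|h_s|\leq C\bigl(\rho+r^{-2}+e^{-c\lambda^2}\bigr)\qquad\text{if }\lambda\geq C(1+s).
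\]
Together with \eqref{der1}, this bounds $h_s$ on every finite interval $[s_0,s_1]$. Put $R(s)=e^{5as/4}$. For large $s$ and $r\geq R(s)$ we have $\lambda\geq ce^{as/4}$, so
\begin{equation}\label{outer}
|h_s|\leq C\rho\qquad(r\geq R(s)).
\end{equation}

Next let $s$ be large and $R_0\leq r_0\leq2R(s)$, where $R_0$ is a large constant. Write \eqref{rform} in the moving frame
\[
r=r_0e^{a(s'-s)}+\zeta,\qquad s-1\leq s'\leq s,\quad|\zeta|\leq1.
\]
The diffusion coefficient $h^2/\alpha$ is uniformly close to $1$. The drift is
\[
\alpha^{-1}\bigl[(h^2-1)W'+W'-mp+a\alpha(r-\zeta)\bigr].
\]
It is bounded, because $W'=-ar+O(1)$, $\rho r\leq C$ and $(1-\alpha)r\leq C$. The interior $W^{2,1}_4$ estimate and Sobolev embedding give $|h_r(s,r_0)|\leq C\rho$.

Interpolating with $|h_{rrr}|\leq C\rho r^3$, we find $|h_{rr}|\leq C\rho r^{3/2}$ for $R_0\leq r\leq R(s)$. By \eqref{rform}, and by \eqref{der1} for $r\leq R_0$,
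\[
|h_s|\leq C\rho R(s)^{3/2}=Ce^{-as/8}\leq Ce^{-\nu s}\qquad(r\leq R(s)).
\]
In the region $\{s\geq s_1,\ r\leq R(s)\}$, inequality \eqref{Mphi} now gives $\mathcal M(A\phi)\geq0$ if $A'=(-2a+Ce^{-\nu s})A$ and $s_1$ is large. Take $A(s_1)$ so large that $A\phi\geq|h_s|$ on $s=s_1$ and, by \eqref{outer}, on $r=R(s)$. The maximum principle for \eqref{Peq} gives $|h_s|\leq A\phi\leq C\rho$. This proves (i).
\end{proof}

\section{Nonlinear stability and Eulerian estimates}

\begin{proof}[Proof of Theorem \ref{thm4}]
By Theorem \ref{thm1}, we may assume that $\delta$ is small. Put $h^*=w^*/W$ and $K^*=-w^*w^*_{\eta\eta}$. By Theorem \ref{thm3}(i) and the hypothesis, $K^*$ is bounded. For large $s$,
\[
|h^*-1|+|(W^2h^*_\eta)_\eta|+|h^*_\eta(s,0)|\leq C\rho.
\]
So \eqref{lin} remains true for $\mathcal N[h^*\pm A\phi]-\mathcal N[h^*]$ and $\mathcal B[h^*\pm A\phi]$, with $O(A+\rho)$ in place of $O(A)$. Thus $h^*\pm A\phi$ are barriers for $s\geq s_1$ if
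\[
A'=\bigl(-2a+C_1(A+\rho)\bigr)A
\]
and $A(s_1)$ is small. Here $s_1$ does not depend on $\delta$.

On $0<s<s_1+1$ use $w^\pm=e^{\pm\beta}w^*$, with $\beta=C\delta e^{Ms}\leq1$. We have
\[
\alpha w^\pm_s-\mathcal Q[w^\pm]=w^\pm\bigl[\pm\alpha M\beta+(e^{\pm2\beta}-1)K^*\bigr],
\]
and $w^\pm w^\pm_\eta+m=m(1-e^{\pm2\beta})$ at the wall. On this interval $\alpha$ is bounded below. So for large $M$, $w^+$ is a supersolution and $w^-$ a subsolution. Proposition \ref{comp} gives $|h-h^*|\leq C\delta$ for $s<s_1+1$.

Take $A(s_1)$ to be a large multiple of $\delta$, and apply Proposition \ref{comp}(b). Then $|h-h^*|\leq A\phi\leq C\delta\rho$ for $s>s_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm5}]
At a given point let $u/x^m=\eta=f'(r)$. Then
\[
u=x^mf'(r),\qquad u_y=x^{\frac{3m-1}2}hf''(r),\qquad r=\int_0^zh\,dz'.
\]
By \eqref{apriori} and \eqref{upper}, $r\geq z/E$ and $|r-z|\leq R(\tau)z$. Lemma \ref{profile} gives $|f''(r)|+|f'''(r)|\leq Ce^{-cr^2}$. The mean value theorem finishes the proof.
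\end{proof}

\appendix
\section{The steady profile and the edge eigenfunction}

For $m\geq1$, the zeroth-order bounds in Lemma \ref{profile} are also in \cite[Appendix A]{G}. The following proof covers all $m\geq0$.

\begin{proof}[Proof of Lemma \ref{profile}]
The Falkner--Skan equation gives $W'=f'''/f''=-af-mp$. Hence
\[
\frac{1-\eta}W=\int_r^\infty\exp\Bigl(-\int_r^{r'}(af+mp)\Bigr)dr'\leq\frac1{af(r)},
\]
and $p\leq2/(af)$. For $r\geq1$ we have $f\asymp r$. Put $\ell=af(r)+2m/(af(r))$. The inner integral is at most $\ell(r'-r)+a(r'-r)^2/2$, so $(1-\eta)/W\geq\ell^{-1}-a\ell^{-3}$. Therefore
\[
afp=(1+\eta)\bigl(1+O(r^{-2})\bigr),\qquad\partial_r\sigma^2=\frac W{1-\eta}\asymp1+r.
\]
This gives the stated sizes of $\sigma$, $W$ and $p$. It also gives $1-\eta\leq Ce^{-cr^2}$ and $f=r+O(1)$.

Differentiation yields $p_r=-2\eta-pW'$ and
\[
g=-\partial_rW'=a\eta+mp_r=mp(af+mp)-(2m-a)\eta.
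\]
Thus $g=a+O(\sigma^{-2})$, and $g\geq0$ if $2m\leq a$. The derivative bounds follow by induction from these identities, $\eta_r=W$ and $W_r=WW'$.

If $2m>a$, then
\[
g_r=-(g-a\eta)W'+mpg-(2m-a)W
\]
is negative at every zero of $g$. Since $g>0$ for large $r$, there is no zero, and $\inf g>0$. Finally, $|W'|=af+mp\asymp\sigma$ for $m>0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{eigen}]
Put $\varrho(r)=\exp(-\int_0^r(af+2mp))$. The equation $\mathcal L\phi=-2a\phi$ is $(\varrho\phi_r)_r=2(g-a)\varrho\phi$. By Lemma \ref{profile}, $\varrho(r)^{-1}\int_r^\infty|g-a|\varrho\leq Cr^{-3}$ for $r\geq1$. Hence
\[
\phi(r)=1+\int_r^\infty\frac1{\varrho(r')}\int_{r'}^\infty2(g-a)\varrho\phi\,dr''\,dr'
\]
has a bounded solution for large $r$, by contraction. It satisfies $\phi=1+O(r^{-2})$ and $\phi_r=O(r^{-3})$. Extend it to $r\geq0$ by the linear differential equation. The equation also shows that $(W^2\phi')'$ is bounded.

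It remains to prove positivity and the wall inequality. Put
\[
j=(W\phi)'-mp\phi,\qquad I=(1-\eta^2)j+2\eta W\phi.
\]
Since $mp_r=g-a\eta$, we have $Wj'=\mathcal L\phi+a\eta\phi=a(\eta-2)\phi$. Consequently
\[
I'=\frac\phi W\,S,\qquad S=2W^2+(1-\eta^2)\bigl((2m+a)\eta-2a\bigr).
\]
From $WW'\leq-m(1-\eta^2)$ we get $W^2\geq\frac{2m}3(1-\eta)^2(2+\eta)$. As $m\geq a$,
\[
S\geq\frac a3(1-\eta)(2-\eta+5\eta^2)>0.
\]
Let $(\eta_0,1)\subset(0,1)$ be the largest such interval on which $\phi>0$. Since $I\to0$ as $\eta\to1$, we have $I(\eta_0)<0$. If $\phi(\eta_0)=0$, then $I(\eta_0)=(1-\eta_0^2)W(\eta_0)\phi'(\eta_0)\geq0$, a contradiction. So $\eta_0=0$ and $\phi>0$ on $[0,1)$. Finally,
\[
(W^2\phi'-2m\phi)|_{\eta=0}=W(0)I(0)<0.\qedhere
\]
\end{proof}

\end{document}
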